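\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bprf}{\noindent{\it Proof.\ }}
\newcommand{\eprf}{\hspace*{\fill} \rule{1.6mm}{3.2mm} \vspace{1.6mm}}
\newcommand{\benu}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}\setlength{\itemsep}{0pt}}
\newcommand{\eenu}{\end{enumerate}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{{\mathcal W}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cC}{{\mathcal C}}
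\newcommand{\Ot}{{\mathcal O}_2}
\newcommand{\WK}{{\mathcal W}\otimes\mathbb{K}}
\newcommand{\cut}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ped}{Ped}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On crossed products of the stabilized Razak--Jacelon algebra by trace-scaling flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
{\footnotesize We show that trace-scaling flows on the stabilized
Razak--Jacelon algebra need not have the Rokhlin property, and that they form
continuum many cocycle conjugacy classes. This answers a question of
G. Szab\'o. More generally, we prove that in the absence of invariant traces,
the action of a flow on the traces of a simple nuclear $C^*$-algebra and the
action of the dual flow on the traces of the crossed product can be prescribed
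independently.}
\end{abstract}

\section{Introduction}

The uniqueness of the injective factor of type III$_1$, due to A. Connes
\cite{Co} and U. Haagerup \cite{H}, amounts to the uniqueness of the
trace-scaling flow on the injective factor of type II$_\infty$.
Trace-scaling flows on simple $C^*$-algebras arose from quasi-free actions
on Cuntz algebras.
A. Kishimoto decided in \cite{Ki1} when the crossed products by these actions
are simple.
In \cite{KK1} and \cite{KK2}, A. Kishimoto and A. Kumjian found that some of
the simple crossed products by $\R$ are stably projectionless and have a unique
trace, which is scaled by the dual flow.
T. Katsura described the ideals of the crossed products by quasi-free actions
of abelian groups in \cite{Ka1} and \cite{Ka3}, and showed in \cite{Ka2} that
the simple ones are purely infinite or AF-embeddable.
The examples of Kishimoto and Kumjian coming from $\Ot$ are now known to be
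isomorphic to $\WK$, where $\W$ is the Razak--Jacelon algebra
(see \cite{J}, \cite{EGLN}).
Thus $\WK$ carries a flow which scales its trace by $e^{-t}$ and whose crossed
product is $\Ot\otimes\K$, in close analogy with the injective factors.

It is natural to ask whether the uniqueness theorem has an analogue as well.
In \cite{Sz}, G. Szab\'o classified the flows with Kishimoto's Rokhlin property
\cite{Ki2} on classifiable $KK$-contractible $C^*$-algebras by their actions
on traces.
In particular, the trace-scaling Rokhlin flow on $\WK$ is unique up to cocycle
conjugacy.
At the end of the introduction of \cite{Sz}, he asked whether the Rokhlin
property is automatic for trace-scaling flows, and more generally for flows
which act sufficiently non-trivially on the classification invariant.
For injective factors the corresponding statements are true
(\cite{MT}, \cite{Sh}), and C. Houdayer and A. Marrakchi recently proved the
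Rokhlin property for all outer flows with full Connes spectrum on the
hyperfinite II$_1$ factor \cite{HM}.
Non-uniqueness of trace-scaling flows is known for certain full, hence
non-injective, factors \cite{CN}.

In this paper, we answer both questions in the negative.
Let $\cC$ be the class of simple separable nuclear $C^*$-algebras which absorb
$\WK$ tensorially.
Our main result (Theorem \ref{main}) is the following.
{\em Take any $A,B\in\cC$, and any flows $\xi$ on $A$ and $\theta$ on $B$
without invariant traces.
Then there is a flow on $B$ which acts on traces as $\theta$ does, whose
crossed product is $A$, and whose dual flow acts on traces as $\xi$ does.}
Given the hypothesis on $\theta$, the one on $\xi$ is necessary.
So the theorem determines the range of this pair of invariants for the flows
without invariant traces whose crossed products lie in $\cC$.
It follows that every algebra in $\cC$ is the crossed product of $\WK$ by a
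trace-scaling flow, and that $\WK$ has continuum many trace-scaling flows,
no two of them cocycle conjugate, whose crossed products are again $\WK$
(Theorem \ref{scaling}).
The latter flows do not even have finite Rokhlin dimension in the sense of
\cite{HSWW}.
Nothing like this happens for single automorphisms, because a densely defined
trace on a crossed product by $\mathbb Z$ restricts to an invariant trace.
We also show that for every flow on an algebra in $\cC$, there is another flow
with the same action on traces whose crossed product is not simple
(Theorem \ref{ground}).
Hence no action on the invariant forces the Rokhlin property in this class.

Traces on a crossed product which are scaled by the dual flow correspond to
KMS weights (cf.\ \cite{KK1}).
From this side, the closest earlier results are the constructions of flows with
prescribed KMS states by O. Bratteli, G. A. Elliott and R. H. Herman
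\cite{BEH}, and by G. A. Elliott, Y. Sato and K. Thomsen \cite{ET}, \cite{EST}
(see also \cite{N}).
The flows in \cite{BEH}, \cite{ET} and \cite{EST} act on unital algebras, so
they cannot scale a trace.
Our method is different.
We join two given flows by a continuous field over $[0,1]$, and then make the
field simple without changing its traces or those of its crossed product.
This occupies sections 3 to 7.
We borrow three ideas.
Adding a small full summand to many copies of the identity map goes back to
K. R. Goodearl \cite{G}.
Approximating cones by matrices is due to D. Voiculescu \cite{V}, and matrix
approximations of flows were studied by A. Kishimoto and D. W. Robinson
\cite{KR}.
Limits along approximately multiplicative maps were introduced by B. Blackadar
and E. Kirchberg \cite{BK}.
The main point is to make the full summand approximately equivariant, which is
done in section 5.
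The theorems quoted above are derived in the last two sections.

\section{Preliminaries}\label{PRE}

Ideals are closed and two-sided, tensor products are minimal, and simple
$C^*$-algebras are non-zero.
We write $A^+$ for $A$ with a new unit adjoined, $\M_k$ for the $k\times k$
matrices and $\K$ for the compact operators on $\ell^2$.
We abbreviate ``completely positive and contractive'' to c.p.c.
We fix a free ultrafilter $\omega$ on the positive integers, and write
$\prod_\omega C_j$ for the ultraproduct of $C^*$-algebras $C_j$.

A {\em flow} $\alpha$ on $A$ is a point-norm continuous action of $\R$.
The dual flow on $A\rtimes_\alpha\R$ is given by
$\widehat\alpha_p(f)(t)=e^{ipt}f(t)$ for $f\in L^1(\R,A)$.
The crossed products by cocycle conjugate flows are isomorphic by a map
intertwining the dual flows.
By Takai duality, the second dual flow is conjugate to a cocycle perturbation
of $\alpha\otimes\id$ on $A\otimes\K$, and the $\widehat\alpha$-invariant
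ideals are the ideals $I\rtimes_\alpha\R$ with $I$ an invariant ideal of $A$
(see \cite[Section 7.9]{Pe}).

For a self-adjoint multiplier $h$ of $A$, we denote by $\alpha^h$ the flow
whose generator is that of $\alpha$ plus $i[h,\,\cdot\,]$.
It is a cocycle perturbation of $\alpha$, and
\begin{equation}\label{dyson}
\alpha^h_t(a)=\alpha_t(a)+\sum_{r=1}^\infty i^r
\int_0^t\!dt_1\cdots\int_0^{t_{r-1}}\!dt_r\,
[\alpha_{t_r}(h),[\cdots[\alpha_{t_1}(h),\alpha_t(a)]\cdots]]
\end{equation}
(see \cite[Proposition 5.4.1]{BR}).
We have $(\alpha^h)^k=\alpha^{h+k}$.
If a $*$-homomorphism $\iota$ intertwines $\alpha$ and $\gamma$ and if
$h\in A$, then $\iota$ intertwines $\alpha^h$ and $\gamma^{\iota(h)}$.
When $A$ has a non-zero projection, there are a non-zero projection $q\in A$
and $h=h^*\in A$ such that $\alpha^h$ fixes $q$.
Indeed, we may take $q$ in the domain of the generator $\partial$ of $\alpha$
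and set $h=i[\partial(q),q]$.

A state $\psi$ of $A$ is a {\em ground state} for $\alpha$ if it is invariant
and the unitary group $e^{itH}$ which implements $\alpha$ in the GNS
representation and fixes the cyclic vector has $H\geq0$.
Equivalently, $\psi(\alpha_f(a)^*\alpha_f(a))=0$ for all $a\in A$ and all
$f\in L^1(\R)$ such that $p\mapsto\int f(t)e^{ipt}dt$ is supported in
$(-\infty,0)$, where $\alpha_f(a)=\int f(t)\alpha_t(a)dt$
(see \cite[Proposition 5.3.19]{BR}).

A {\em trace} is a lower semicontinuous tracial weight.
We denote by $T(A)$ the cone of densely defined traces on $A$, with the
topology of pointwise convergence on the Pedersen ideal $\Ped(A)$.
An isomorphism of such cones is a linear homeomorphism.
A flow acts on $T(A)$ by composition, and cocycle perturbations do not change
this action.
We say that a flow {\em has no invariant traces} if $0$ is the only fixed point
in $T(A)$.
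We use the following standard facts freely.
A trace which is finite on a full positive element is densely defined.
If $b\in\Ped(A)_+$ is full, then for each $a\in\Ped(A)_+$ there is a constant
$c$ with $\tau(a)\leq c\tau(b)$ for all $\tau\in T(A)$, and the set
$\{\tau\in T(A)\mid\tau(b)\leq1\}$ is compact.
Restriction to a full corner is an isomorphism of trace cones.
If $U$ is simple and nuclear and $T(U)$ is a single ray, then
$T(A\otimes U)\cong T(A)$ naturally.

For $a\in A$, we set
$$\cut{a}=(\re a-1)_+\in\Ped(A).$$
If $a,b$ are self-adjoint, $\|a-b\|\leq\delta$ and $c>0$, then
$a-c-\delta\leq(b-c)_+$, and so $\tau((a-c-\delta)_+)\leq\tau((b-c)_+)$ for
every trace $\tau$.
For $\tau\in T(A)$, the function $c\mapsto\tau((a-c)_+)$ on $(0,\infty)$ is
finite and convex, hence continuous.
It follows that $a\mapsto\tau(\cut a)$ is norm continuous.
Therefore $\tau\in T(A)$ is determined by the numbers $\tau(\cut a)$ for $a$ in
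any dense subset of $A$.

The Razak--Jacelon algebra $\W$ is simple, separable, nuclear,
$\mathcal Z$-stable and $KK$-contractible, $T(\W)$ is a single ray, and
$\W\otimes\W\cong\W$ (see \cite{J}, \cite{EGLN}).
We denote by $\cC$ the class of simple separable nuclear $C^*$-algebras $A$
with $A\cong A\otimes\WK$.
Its members are stable and $KK$-contractible, and have finite nuclear dimension
by \cite{CE}.
The next statement is therefore contained in the classification theorem of
\cite{EGLN} when there are non-zero traces.
In the other case both algebras are $\Ot\otimes\K$ by \cite{Ro} and \cite{Ph}.

\begin{theorem}\label{classif}
For $A,B\in\cC$, every isomorphism $T(B)\to T(A)$ is induced by an isomorphism
$A\to B$.
\end{theorem}

We need this theorem only from section \ref{MAIN} on, to identify the algebras
that we construct.

\section{Asymptotic morphisms of flows}

In this section, we collect the properties of approximately equivariant maps
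which let us pass information to a limit.

\begin{definition}\rm
Let $\alpha$ and $\gamma$ be flows on $A$ and $C$, let $F\subset A$ be finite
and let $\delta>0$.
A c.p.c.\ map $\Phi:A\to C$ is called an {\em $(F,\delta)$-morphism} if
$$\|\Phi(ab)-\Phi(a)\Phi(b)\|\leq\delta,\qquad
\|\Phi(\alpha_t(a))-\gamma_t(\Phi(a))\|\leq\delta$$
for $a,b\in F$ and $|t|\leq1/\delta$.
A sequence of c.p.c.\ maps $\Phi_j:(A,\alpha)\to(C_j,\gamma^{(j)})$ is called
an {\em asymptotic morphism} if, for every $F$ and $\delta$, all but finitely
many $\Phi_j$ are $(F,\delta)$-morphisms.
\end{definition}

Since the maps $\Phi_j$ are contractive, the two defects of an asymptotic
morphism tend to $0$ uniformly for $a$, $b$ and $t$ in compact sets, and it is
enough to test them on a set with dense linear span.

\begin{lemma}\label{perturb}
Let $\Phi_j:(A,\alpha)\to(C_j,\gamma^{(j)})$ be an asymptotic morphism and let
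$h=h^*\in A$.
Then $(\Phi_j)$ is also an asymptotic morphism for the flows $\alpha^h$ and
$(\gamma^{(j)})^{\Phi_j(h)}$.
\end{lemma}

\bprf
Expand both flows by (\ref{dyson}).
The $r$-th terms have norm at most $(2|t|\|h\|)^r\|a\|/r!$, independently of
$j$.
For fixed $r$, the image under $\Phi_j$ of the $r$-th term for $\alpha^h_t(a)$
differs from the $r$-th term for $(\gamma^{(j)})^{\Phi_j(h)}_t(\Phi_j(a))$ by a
quantity which tends to $0$ locally uniformly in $t$.
\eprf

We want to treat an algebra and its crossed product by the same argument.
For a $C^*$-algebra $A$ with a flow $\alpha$, we let the pair
$(\A(A),\A_0(A))$ stand for either
$$(A,\ A)\qquad\mbox{or}\qquad(A\rtimes_\alpha\R,\ L^1(\R,A)).$$
We call these the {\em first} and the {\em second reading}.
We equip $\A(A)$ with the flow $\alpha$ in the first reading and with
$\widehat\alpha$ in the second.
A c.p.c.\ map $\Phi:A\to C$ gives a map $\A_0(A)\to\A_0(C)$, again denoted by
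$\Phi$, which is $f\mapsto\Phi\circ f$ in the second reading.
The element $\cut a$ for $a\in\A_0(A)$ is always formed in $\A(A)$.

\begin{lemma}\label{ultra}
Let $\Phi_j:(A,\alpha)\to(C_j,\gamma^{(j)})$ be an asymptotic morphism.
In each reading, there is a $*$-homomorphism $\pi:\A(A)\to\prod_\omega\A(C_j)$
which sends $a\in\A_0(A)$ to the class of $(\Phi_j(a))_j$.
If $\pi$ is injective in the first reading, then it is injective in the second.
\end{lemma}

\bprf
There is nothing to prove in the first reading.
For $f,g\in L^1(\R,A)$, the dominated convergence theorem shows that
$\Phi_j(f*g)-\Phi_j(f)*\Phi_j(g)$ and $\Phi_j(f^*)-\Phi_j(f)^*$ tend to $0$ in
the $L^1$-norm.
So we get a $*$-homomorphism on $L^1(\R,A)$, and it extends to
$A\rtimes_\alpha\R$.

Suppose that $\lim_\omega\|\Phi_j(a)\|=\|a\|$ for all $a\in A$, and that $\pi$
has a non-zero kernel in the second reading.
The maps $\Phi_j$ intertwine the dual flows exactly.
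Hence the kernel is $\widehat\alpha$-invariant, and equals $I\rtimes_\alpha\R$
for a non-zero ideal $I$.
Take $a\in I$ with $\|a\|=1$, and $\delta>0$ with $\|\alpha_s(a)-a\|\leq1/8$
for $|s|\leq\delta$.
The function $f=(2\delta)^{-1}1_{[-\delta,\delta]}\,a$ is in the kernel.
For all $j$ in a set belonging to $\omega$, the element $b=\Phi_j(a)$ satisfies
$\|b\|>3/4$ and $\|\gamma^{(j)}_s(b)-b\|\leq1/4$ for $|s|\leq\delta$.
Represent $C_j$ faithfully, and take a unit vector $v$ with $\|bv\|\geq3/4$.
In the regular representation, $\Phi_j(f)$ maps $1_{[-2\delta,2\delta]}\,v$ to
a function whose value at $s\in[-\delta,\delta]$ is $\gamma^{(j)}_{-s}(b)v$.
This value has norm at least $1/2$.
So the $C^*$-norm of $\Phi_j(f)$ is at least $1/(2\sqrt2)$, which contradicts
$\pi(f)=0$.
\eprf

\begin{lemma}\label{limtrace}
Let $\pi:A\to\prod_\omega C_j$ be a $*$-homomorphism, and let $\tau_j$ be a
trace on $C_j$.
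Then there is a trace $\tau$ on $A$ such that
$$\tau(\cut a)\leq\lim_\omega\tau_j(\cut{a_j})$$
whenever $(a_j)_j$ represents $\pi(a)$.
If $\tau$ is densely defined, then equality always holds.
\end{lemma}

\bprf
The formula $\rho((c_j)_j)=\lim_\omega\tau_j(c_j)$ defines a tracial weight on
$\prod_jC_j$.
Its regularization $\widetilde\rho(c)=\sup_{\e>0}\rho((c-\e)_+)$ is a trace
(see \cite[Lemma 3.1]{ERS}).
It vanishes on the sequences tending to $0$ along $\omega$, and so it descends
to the ultraproduct.
Set $\tau=\widetilde\rho\circ\pi$.
For $0<c<1$, we have
$$\tau(\cut a)\leq\lim_\omega\tau_j(\cut{a_j})\leq\tau((\re a-c)_+).$$
If $\tau\in T(A)$, the right-hand side tends to $\tau(\cut a)$ as $c\to1$.
\eprf

\begin{proposition}\label{transfer}
Let $\alpha$ be a flow on a separable $C^*$-algebra $A$, and fix a reading.
Let $S\subset\A_0(A)$ be finite, let $w\in S$ be such that $\cut w$ is full in
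$\A(A)$, and let $\e>0$.
Then there exist $F$ and $\delta$ such that every $(F,\delta)$-morphism $\Psi$
from $(A,\alpha)$ to any flow $(C,\gamma)$ has the following properties.
\benu
\item $\|\cut{\Psi(a)}\|\leq\|\cut a\|+\e$ for $a\in S$.
\item If $a,b\in S$ and $\cut a$ is full, then $\Psi(b)$ is within $\e$ of the
ideal of $\A(C)$ generated by $\cut{\Psi(a)}$.
\item For every $\tau'\in T(\A(C))$ with $\tau'(\cut{\Psi(w)})\leq1$, there is
$\tau\in T(\A(A))$ with $|\tau(\cut a)-\tau'(\cut{\Psi(a)})|\leq\e$ for all
$a\in S$.
\eenu
\end{proposition}

\bprf
Suppose not.
Since $A$ is separable, there is an asymptotic morphism
$\Psi_j:(A,\alpha)\to(C_j,\gamma^{(j)})$ such that one and the same property
fails for all $j$, with the same elements $a,b$ in the cases (i) and (ii).
Let $\pi$ be the $*$-homomorphism of Lemma \ref{ultra}.
The property cannot be (i), because $\pi$ is contractive.

Suppose it is (ii), and let $I_j$ be the ideal generated by $\cut{\Psi_j(a)}$.
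The $*$-homomorphism $\A(A)\to\prod_\omega(\A(C_j)/I_j)$ induced by $\pi$
annihilates the full element $\cut a$.
So it annihilates $b$, which is a contradiction.

Suppose it is (iii), and let $\tau_j$ be traces for which it fails.
The trace $\tau$ of Lemma \ref{limtrace} satisfies $\tau(\cut w)\leq1$, and so
it is densely defined.
Then $\tau(\cut a)=\lim_\omega\tau_j(\cut{\Psi_j(a)})$ for all $a\in S$, which
is again a contradiction.
\eprf

\section{Matrix approximations of flows on cones}\label{CONE}

Here we prove a version for flows of the quasidiagonality of cones.
Let $\cH_0$ be a separable Hilbert space.
On the $C^*$-algebra of bounded uniformly continuous functions
$y:\R\to\B(\cH_0)$, we define a flow $\upsilon$ by $\upsilon_t(y)(r)=y(r+t)$.
Let $Y$ be a separable unital invariant $C^*$-subalgebra, and let $e\in Y$ be a
constant function whose value is a projection.
We set
\begin{equation}\label{X}
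X=\{f\in C([0,1],Y)\mid f(0)\in\C e\},
\end{equation}
and let $\upsilon$ act on $X$ pointwise.

We recall two results from \cite{V}.
A separable $C^*$-algebra is quasidiagonal if and only if it has a sequence of
c.p.c.\ maps into matrix algebras which is asymptotically multiplicative and
asymptotically isometric.
Quasidiagonality is invariant under homotopy equivalence.
In order to apply them, we first make the generator of the flow bounded.
For this we substitute a slowly varying function of the generator for the
variable of the cone, in the manner of A. Connes and N. Higson \cite{CH}.

\begin{proposition}\label{cone}
There are self-adjoint matrices $K_j\in\M_{k_j}$ and an asymptotic morphism
$\varphi_j:(X,\upsilon)\to(\M_{k_j},\Ad e^{itK_j})$ such that
$\lim_j\|\varphi_j(f)\|=\|f\|$ for all $f\in X$.
\end{proposition}

\bprf
Let $Y$ act on $\cH=L^2(\R,\cH_0)$ by multiplication.
Then $\upsilon_t=\Ad e^{itH}$, where $e^{itH}$ is the translation group, and
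$e$ commutes with $H$.
Set
$$c_n=(1-|H|/n)_+,\qquad H_n=H\,1_{[-n,n]}(H).$$
The operator $c_n$ is the average of $e^{itH}$ against the Fej\'er kernel,
which concentrates at $t=0$ as $n\to\infty$.
Hence $c_n\to1$ strongly, and $\|[c_n,y]\|\to0$ for $y\in Y$.
By polynomial approximation, $\|[g(sc_n),y]\|\to0$ uniformly in $s\in[0,1]$ for
every $g\in C([0,1])$.
So there is a $*$-homomorphism
$$\Pi:C([0,1])\otimes Y\to
\prod_nC([0,1],\B(\cH))\Big/\bigoplus_nC([0,1],\B(\cH))$$
which sends $g\otimes y$ to the class of the functions $s\mapsto g(sc_n)y$.

For a positive integer $m$, let $g_0,\ldots,g_m$ be the piecewise linear
partition of unity on $[0,1]$ with $g_i(i/m)=1$.
For $f\in X$, the functions $f^{[m]}=\sum_ig_i\otimes f(i/m)$ converge to $f$
as $m\to\infty$.
We define c.p.c.\ maps $\psi_{m,n}:X\to C([0,1],\B(\cH))$ by
$$\psi_{m,n}(f)(s)=\sum_{i=0}^mg_i(sc_n)^{1/2}f(i/m)\,g_i(sc_n)^{1/2}.$$
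The sequence $(\psi_{m,n}(f))_n$ represents $\Pi(f^{[m]})$.
Therefore
$$\limsup_n\|\psi_{m,n}(f_1f_2)-\psi_{m,n}(f_1)\psi_{m,n}(f_2)\|
\leq\|(f_1f_2)^{[m]}-f_1^{[m]}f_2^{[m]}\|.$$
Since $\psi_{m,n}(f)(s)\to f^{[m]}(s)$ strongly, we also have
$\liminf_n\|\psi_{m,n}(f)\|\geq\|f^{[m]}\|$.
For $i\geq1$ we have $g_i(0)=0$, and so $e^{itH_n}$ and $e^{itH}$ agree on the
range of $g_i(sc_n)^{1/2}$.
The term with $i=0$ commutes with $H_n$ and is the same for $f$ and
$\upsilon_t(f)$, because $f(0)\in\C e$.
Thus
$$\psi_{m,n}\circ\upsilon_t=\Ad e^{itH_n}\circ\psi_{m,n}.$$

Now let a finite set $F\subset X$ and $\delta>0$ be given.
Choosing first $m$ and then $n$ large, we make $\psi_{m,n}$ multiplicative and
isometric on $F$ up to $\delta/2$.
Since $\psi_{m,n}(f)(0)=f(0)$, the range of $\psi_{m,n}$ lies in
$$Z=\{z\in C([0,1],C^*(Y,c_n,H_n))\mid z(0)\in C^*(1,e,H_n)\}.$$
The separable $C^*$-algebra $Z$ is homotopy equivalent to the commutative
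algebra $C^*(1,e,H_n)$, and so it is quasidiagonal.
Let $\mu_j$ be asymptotically multiplicative and asymptotically isometric
c.p.c.\ maps from $Z$ to matrix algebras.
They form an asymptotic morphism for the trivial flows, and $Z$ contains the
constant function $H_n$.
By Lemma \ref{perturb}, they form an asymptotic morphism for the flows
$\Ad e^{itH_n}$ and $\Ad e^{it\mu_j(H_n)}$.
For large $j$, the map $\mu_j\circ\psi_{m,n}$ is then an $(F,\delta)$-morphism
which is isometric on $F$ up to $\delta$.
As $X$ is separable, this proves the proposition.
\eprf

\section{A field joining two flows}\label{FIELD}

From here to the end of section \ref{PART2}, we fix simple separable nuclear
$C^*$-algebras $B$ and $E$ with flows $\theta$ and $\gamma$, and we assume that
$E$ is unital.
The aim of this section is to build a flow which has both of them as
quotients, and to find full, approximately equivariant maps from it into its
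matrix amplifications (Proposition \ref{full}).

The algebra $B\otimes\Ot$ is simple and purely infinite, so it has non-zero
projections.
We choose a non-zero projection $q$ and a self-adjoint element $h$ in
$B\otimes\Ot$ such that $(\theta\otimes\id)^h$ fixes $q$.
Set
$$P=B\otimes\Ot\otimes E,\qquad\zeta=\theta\otimes\id\otimes\gamma.$$
We identify $B$ with $B\otimes1\otimes1$, $E$ with $q\otimes E$, and $h$ with
$h\otimes1$.
Then $\zeta$ restricts to $\theta$ on $B$, and $\zeta^h$ restricts to $\gamma$
on $E$.

\begin{definition}\rm
We define a $C^*$-algebra $D$ and a flow $\alpha$ on it by
\begin{align*}
D&=\{f\in C([0,1],P)\mid f(0)\in B,\ f(1)\in E\},\\
\alpha_t(f)(x)&=\zeta^{xh}_t(f(x)).
\end{align*}
\end{definition}

The algebra $D$ is an extension of $B\oplus E$ by $C_0((0,1),P)$.
In particular it is separable and nuclear.

\begin{lemma}\label{TD}
In each reading, the quotient map $D\to B\oplus E$ induces an equivariant
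isomorphism $T(\A(B))\oplus T(\A(E))\to T(\A(D))$.
\end{lemma}

\bprf
The kernel of $\A(D)\to\A(B)\oplus\A(E)$ is $\A(I)$, where $I=C_0((0,1),P)$.
On $I$, the flow $\alpha$ is a cocycle perturbation of $\id\otimes\zeta$, and
the latter is trivial on the tensor factor $\Ot$.
So $\A(I)$ is isomorphic to a tensor product with $\Ot$, and
$T(\A(I))=\{0\}$.
A densely defined trace on $\A(D)$ is densely defined on the ideal $\A(I)$.
Hence it vanishes there and descends to the quotient.
The topologies agree because a surjection maps the Pedersen ideal onto the
Pedersen ideal.
\eprf

The next proposition says that, after tensoring with a cone, the identity map
of $D$ can be deformed so that all of $D$ is seen in every single fiber.

\begin{proposition}\label{rho}
There are a flow $(X,\upsilon)$ of the form $(\ref{X})$, a $*$-homomorphism
$\rho:D\to D\otimes X$ and a self-adjoint element $l\in D\otimes X$ with the
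following properties.
\benu
\item $\rho$ intertwines $\alpha$ and $(\alpha\otimes\upsilon)^l$.
\item $(\ev_x\otimes\id)\circ\rho:D\to P\otimes X$ is injective for every
$x\in[0,1]$.
\eenu
\end{proposition}

\bprf
Take a faithful representation $\pi_1$ of $B\otimes\Ot$ of infinite
multiplicity on a separable Hilbert space $\cH_0$, and set $e=\pi_1(q)$.
Take a faithful representation $\pi_0$ of $\Ot\otimes E$ on $\cH_0$ with
$\pi_0(1)=e$.
The formulas
$$j_0(a)(r)=\pi_0((\id\otimes\gamma)_r(a)),\qquad
j_1(c)(r)=\pi_1((\theta\otimes\id)^h_r(c))$$
define embeddings of $\Ot\otimes E$ and $B\otimes\Ot$ into the bounded
uniformly continuous functions $\R\to\B(\cH_0)$.
They carry $\id\otimes\gamma$ and $(\theta\otimes\id)^h$ to $\upsilon$, and
$j_0(1)=j_1(q)=e$.
Let $Y$ be the unital $C^*$-algebra generated by their ranges, and define $X$
by (\ref{X}).

We define embeddings $\iota_0:P\to B\otimes Y$ and $\iota_1:P\to E\otimes Y$ by
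\begin{align*}
\iota_0(b\otimes a)&=b\otimes j_0(a)&&(b\in B,\ a\in\Ot\otimes E),\\
\iota_1(c\otimes d)&=d\otimes j_1(c)&&(c\in B\otimes\Ot,\ d\in E),
\end{align*}
and regard both as maps into $P\otimes Y$.
The map $\iota_0$ intertwines $\zeta$ and $\zeta\otimes\upsilon$, and
$\iota_0(b)=b\otimes e$ for $b\in B\subset P$.
The map $\iota_1$ intertwines $\zeta^h$ and $\zeta^h\otimes\upsilon$, and
$\iota_1(d)=d\otimes e$ for $d\in E\subset P$.
For $u\in[-1,2]$, we define a $*$-homomorphism $\kappa_u:D\to P\otimes Y$ and a
self-adjoint element $k_u\in P\otimes Y$ as follows:
$$\begin{array}{lll}
\kappa_u(f)=\iota_0(f(-u)),\quad&k_u=-u\,\iota_0(h)&\mbox{for }-1\leq u\leq0,\\
\kappa_u(f)=f(u)\otimes e,&k_u=u\,h\otimes1&\mbox{for }0\leq u\leq1,\\
\kappa_u(f)=\iota_1(f(2-u)),&k_u=h\otimes1+(1-u)\iota_1(h)\quad
&\mbox{for }1\leq u\leq2.
\end{array}$$
The formulas agree at $u=0$ and at $u=1$, so $\kappa_u(f)$ and $k_u$ are
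continuous in $u$.
In each of the three cases, $\kappa_u$ intertwines $\alpha$ and
$(\zeta\otimes\upsilon)^{k_u}$; in the third we use
$\zeta^{(2-u)h}=(\zeta^h)^{(1-u)h}$.
Each of the families $\{\kappa_u\}_{u\in[-1,0]}$ and
$\{\kappa_u\}_{u\in[1,2]}$ separates the points of $D$.

Let $R:[0,1]^2\to[-1,2]$ be the continuous function with
$$R(x,0)=x,\qquad R(x,1/2)=\max\{4x-3,-1\},\qquad R(x,1)=\min\{4x,2\}$$
which is affine in the second variable on $[0,1/2]$ and on $[1/2,1]$.
We have $R(0,s)\in[-1,0]$ and $R(1,s)\in[1,2]$ for all $s$.
The range of $R(x,\cdot)$ contains $[-1,0]$ if $x\leq1/2$, and contains $[1,2]$
if $x\geq1/2$.

The algebra $D\otimes Y$ consists of the functions in $C([0,1],P\otimes Y)$
with values in $B\otimes Y$ at $0$ and in $E\otimes Y$ at $1$, as one sees by
subtracting the affine interpolation of the two boundary values.
In the same way, $D\otimes X$ consists of the continuous functions
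$G:[0,1]^2\to P\otimes Y$ such that
$$G(0,s)\in B\otimes Y,\qquad G(1,s)\in E\otimes Y,\qquad
G(\cdot,0)\in D\otimes e.$$
Set
$$\rho(f)(x,s)=\kappa_{R(x,s)}(f),\qquad l(x,s)=k_{R(x,s)}-x\,h\otimes1.$$
Both functions satisfy the conditions at $x=0$ and $x=1$.
Moreover $\rho(f)(\cdot,0)=f\otimes e$ and $l(\cdot,0)=0$.
So they belong to $D\otimes X$.
At the point $(x,s)$, the flow $(\alpha\otimes\upsilon)^l$ is the perturbation
of $\zeta\otimes\upsilon$ by $k_{R(x,s)}$, which gives (i).
The statement on the range of $R(x,\cdot)$ gives (ii).
\eprf

\begin{definition}\rm
An {\em amplification} of $(D,\alpha)$ is a flow of the form
$(D\otimes\M_m,(\alpha\otimes\id)^{l'})$, where $l'$ is a self-adjoint element
of $D^+\otimes\M_m$.
\end{definition}

An amplification $D'$ is a continuous field over $[0,1]$ whose fibers $D'_x$
are the simple algebras $B\otimes\M_m$, $P\otimes\M_m$ and $E\otimes\M_m$, and
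the flow acts fiberwise.
Since $\R$ is amenable, $D'\rtimes\R$ is a continuous field with fibers
$D'_x\rtimes\R$ (see \cite{Ri}).
These fibers are isomorphic to matrix algebras over $B\rtimes_\theta\R$,
$((B\otimes E)\rtimes_{\theta\otimes\gamma}\R)\otimes\Ot$ and
$E\rtimes_\gamma\R$.
So they are simple under the following condition.

\begin{condition}\label{cond}\rm
The crossed products $B\rtimes_\theta\R$, $E\rtimes_\gamma\R$ and
$(B\otimes E)\rtimes_{\theta\otimes\gamma}\R$ are simple.
\end{condition}

Until the end of section \ref{PART2}, statements involving $\A$ are made in the
first reading, and also in the second reading when Condition \ref{cond} holds.
With this convention $\A(D')$ is a continuous field of simple algebras.
Hence an element of $\A(D')$ is full if and only if it is non-zero in every
fiber.

\begin{proposition}\label{full}
Let $(D',\alpha')$ be an amplification with $D'=D\otimes\M_m$.
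Then there are positive elements $l_j\in D^+\otimes\M_m\otimes\M_{k_j}$ and an
asymptotic morphism
$$\Phi_j:(D',\alpha')\to(D'\otimes\M_{k_j},(\alpha'\otimes\id)^{l_j})$$
such that, for every $a\in\A_0(D')$ with $\cut a\neq0$, the element
$\cut{\Phi_j(a)}$ is full in $\A(D'\otimes\M_{k_j})$ for all large $j$.
\end{proposition}

\bprf
Take $\rho$ and $l$ from Proposition \ref{rho}, and $\varphi_j$ and $K_j$ from
Proposition \ref{cone}.
Testing on elementary tensors, we see that the maps $\id_D\otimes\varphi_j$
form an asymptotic morphism for the flows $\alpha\otimes\upsilon$ and
$(\alpha\otimes\id)^{1\otimes K_j}$.
By Lemma \ref{perturb}, the maps $\Phi^0_j=(\id\otimes\varphi_j)\circ\rho$ form
an asymptotic morphism from $\alpha$ to the perturbations of
$\alpha\otimes\id$ by $1\otimes K_j+(\id\otimes\varphi_j)(l)$.
We extend $\Phi^0_j$ to a unital map $D^+\to D^+\otimes\M_{k_j}$, tensor it
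with $\id_{\M_m}$, and apply Lemma \ref{perturb} to the element $l'$ which
defines $\alpha'$.
Restricting to $D'$, we get an asymptotic morphism $(\Phi_j)$ as in the
statement with self-adjoint $l_j$.
Adding a scalar to $l_j$ does not change the flow, so we may take $l_j\geq0$.

Suppose that $\cut a\neq0$ and that $\cut{\Phi_j(a)}$ is not full for
infinitely many $j$.
Passing to a subsequence, we find points $x_j$ converging to some $x\in[0,1]$
such that $\cut{\Phi_j(a)}$ vanishes in the fiber at $x_j$.
The maps $\ev_{x_j}\circ\Phi_j$ form an asymptotic morphism.
The associated $*$-homomorphism $\pi$ of Lemma \ref{ultra} annihilates
$\cut a$.
To get a contradiction, it is enough by that lemma to show that $\pi$ is
injective in the first reading, and for this we may assume $m=1$.

For $d\in D$, write $\rho(d)(x)=(\ev_x\otimes\id)(\rho(d))\in P\otimes X$.
This depends continuously on $x$, and so
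$$\|\Phi^0_j(d)(x_j)-(\id_P\otimes\varphi_j)(\rho(d)(x))\|\to0.$$
The $*$-homomorphism $P\otimes X\to\prod_\omega(P\otimes\M_{k_j})$ given by the
maps $\id_P\otimes\varphi_j$ preserves the norms of elementary tensors.
It is injective, because every non-zero ideal of a minimal tensor product
contains a non-zero elementary tensor.
By Proposition \ref{rho} (ii), we get $\|\pi(d)\|=\|\rho(d)(x)\|=\|d\|$.
\eprf

\section{The limit flow (part 1)}\label{PART1}

In this section we construct a limit of amplifications of $D$, and prove that
it is simple.
Its traces are computed in the next section.

A strictly positive element of $\A(D)$ is non-zero in every fiber, so some
multiple of it has norm greater than $2$ in every fiber.
Approximating this multiple, we fix $w_1\in\A_0(D)$ such that $\cut{w_1}$ is
full.

Starting with $(D_1,\alpha^{(1)})=(D,\alpha)$, we define inductively
amplifications $(D_n,\alpha^{(n)})$, c.p.c.\ maps $\Psi_n:D_n\to D_{n+1}$ and
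equivariant $*$-homomorphisms $J_n:D_n\to D_{n+1}$.
For $m\geq n$, we write $\Psi_{m,n}$ and $J_{m,n}$ for the composed maps from
$D_n$ to $D_m$.
For $a\in\A_0(D_n)$ we write $a_m=\Psi_{m,n}(a)$, and likewise
$w_m=\Psi_{m,1}(w_1)$.
Suppose that $D_n$ has been defined and that $\cut{w_n}$ is full.
We proceed in four steps.
When both readings are in use, each has its own $w_n$ and $S_n$, and the choices
in Steps 2, 3 and 4 are made so as to work for both.

\medskip
{\it Step 1.}
We fix a dense sequence in the Banach space $\A_0(D_n)$.
We choose a finite set $S_n\subset\A_0(D_n)$ which contains $w_n$ and
$\Psi_{n-1}(S_{n-1})$.
We also require that, for every $i\leq n$, it contains the images under
$\Psi_{n,i}$ and under $J_{n,i}$ of the first $n$ terms of the sequence fixed
in $\A_0(D_i)$.

\medskip
{\it Step 2.}
We choose a finite set $F_n\subset D_n$ and $\delta_n>0$ such that every
$(F_n,2\delta_n)$-morphism satisfies the conclusions of
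Proposition \ref{transfer} for $S_n$, $w_n$ and $\e=1/n$.
We may assume that $\delta_n\leq\delta_{n-1}/2$, and that $F_n$ contains
$\Psi_{n-1}(F_{n-1})$ and the set $S_n$ of the first reading.
Conditions referring to $n-1$ are omitted when $n=1$.

\medskip
{\it Step 3.}
By Proposition \ref{full}, we choose an integer $k$, a positive element $l_n$
and an $(F_n,\delta_n)$-morphism
$$\Phi_n:(D_n,\alpha^{(n)})\to(D_n\otimes\M_k,(\alpha^{(n)}\otimes\id)^{l_n})$$
such that $\cut{\Phi_n(a)}$ is full for all $a\in S_n$ with $\cut a\neq0$.

\medskip
{\it Step 4.}
For a positive integer $N$ to be chosen shortly, we set
\begin{align*}
D_{n+1}&=D_n\otimes\M_{k+N},&
\alpha^{(n+1)}&=(\alpha^{(n)}\otimes\id)^{l_n\oplus0},\\
J_n(d)&=0\oplus(d\otimes1_N),&
\Psi_n(d)&=\Phi_n(d)\oplus(d\otimes1_N).
\end{align*}
Then $J_n$ is equivariant and $\Psi_n$ is an $(F_n,\delta_n)$-morphism.
The two diagonal blocks are cut out by full invariant projections of the
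multiplier algebra.
So $\A(D_n\otimes\M_k)$ and $\A(D_n)\otimes\M_N$ are full corners of
$\A(D_{n+1})$, and for $a\in\A_0(D_n)$ we have
\begin{equation}\label{blocks}
\cut{\Psi_n(a)}=(\cut{\Phi_n(a)}\oplus0)+J_n(\cut a).
\end{equation}
In particular $\cut{w_{n+1}}$ dominates the full element
$J_{n+1,1}(\cut{w_1})$, and hence is full.
We choose $N$ so large that
\begin{equation}\label{small}
\tau(\cut{\Phi_n(a)}\oplus0)\leq2^{-n}\,\tau(J_{n+1,1}(\cut{w_1}))
\end{equation}
for all $a\in S_n$ and all $\tau\in T(\A(D_{n+1}))$.
This is possible for the following reason.
When $N=1$, the inequality holds with some constant $c$ in place of $2^{-n}$,
because both elements are in the Pedersen ideal and the second is full.
The algebra for $N=1$ is a corner of the algebra for general $N$, and
$J_{n+1,1}(\cut{w_1})$ is the sum of $N$ equivalent copies of the corresponding
element for $N=1$.
So the inequality holds with the constant $c/N$.

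\medskip
This completes the induction.
We let $\Psi_{\infty,n}:D_n\to\prod_mD_m/\bigoplus_mD_m$ be the c.p.c.\ map
which sends $d$ to the class of $(d_m)_{m\geq n}$.

\begin{definition}\rm
We denote by $L$ the closure of the increasing union
$\bigcup_n\Psi_{\infty,n}(D_n)$, and by $\lambda_t$ the automorphism of
$\prod_mD_m/\bigoplus_mD_m$ given by $(\alpha^{(m)}_t)_m$.
We write $a_\infty=\Psi_{\infty,n}(a)$ for $a\in\A_0(D_n)$, and set
$w_\infty=\Psi_{\infty,1}(w_1)$ and $S_\infty=\bigcup_n\Psi_{\infty,n}(S_n)$.
\end{definition}

\begin{lemma}\label{limit}
The following statements hold.
\benu
\item $L$ is a separable nuclear $C^*$-algebra, $\lambda$ restricts to a flow
on $L$, and $\Psi_{\infty,n}:D_n\to L$ is an $(F_n,2\delta_n)$-morphism.
\item $S_\infty$ is an increasing union, and is dense in $\A(L)$.
\item There is an asymptotic morphism
$\Theta_m:(L,\lambda)\to(D_m,\alpha^{(m)})$ whose associated $*$-homomorphism
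$\Theta:\A(L)\to\prod_\omega\A(D_m)$ sends $a_\infty$ to the class of $(a_m)_m$
for all $a\in\A_0(D_n)$.
\eenu
\end{lemma}

\bprf
(i) Since $\Psi_i(F_i)\subset F_{i+1}$ and
$\sum_{i\geq n}\delta_i\leq2\delta_n$, each $\Psi_{m,n}$ is an
$(F_n,2\delta_n)$-morphism.
So $\Psi_{\infty,n}$ satisfies the same estimates with respect to $\lambda$.
For $a,b\in F_n$, we apply them to $a_m,b_m\in F_m$ and get
$$a_\infty b_\infty=\lim_m\Psi_{\infty,m}(a_mb_m),\qquad
\lambda_t(a_\infty)=\lim_m\Psi_{\infty,m}(\alpha^{(m)}_t(a_m)).$$
The second limit is locally uniform in $t$.
By Steps 1 and 2, the set $\bigcup_n\Psi_{\infty,n}(F_n)$ is dense in $L$.
Hence $L$ is a separable $C^*$-algebra and $\lambda$ is a flow on it.
It is the limit of a generalized inductive system of nuclear $C^*$-algebras
with c.p.c.\ connecting maps, and such a limit is nuclear by
\cite[Proposition 5.1.3]{BK}.

(ii) The union of the spaces $\Psi_{\infty,n}(\A_0(D_n))$ is dense in
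$\A_0(L)$, so this follows from Step 1.

(iii) By the Choi--Effros lifting theorem, the inclusion of $L$ has a c.p.c.\
lift $(\Theta_m)_m:L\to\prod_mD_m$.
It is asymptotically multiplicative.
We have $\|\Theta_m(d_\infty)-d_m\|\to0$ uniformly for $d$ in compact subsets
of $D_n$.
Applying this to the orbit of $a\in F_n$, we get
$$\limsup_m\ \sup_{|t|\leq1/(2\delta_n)}
\|\Theta_m(\lambda_t(a_\infty))-\alpha^{(m)}_t(\Theta_m(a_\infty))\|
\leq4\delta_n.$$
Since the sets $\Psi_{\infty,n}(F_n)$ increase and have dense union,
$(\Theta_m)$ is an asymptotic morphism.
The formula for $\Theta(a_\infty)$ holds by construction in the first reading,
and by the dominated convergence theorem in the second.
\eprf

By (\ref{blocks}) and Lemma \ref{limit} (iii), we have
$\|\cut{w_\infty}\|\geq\lim_\omega\|\cut{w_m}\|\geq\|\cut{w_1}\|>0$.

\begin{proposition}\label{simple}
The $C^*$-algebra $\A(L)$ is simple.
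\end{proposition}

\bprf
Let $I$ be a non-zero ideal, and take a positive element $c\in I$ with
$\|c\|=4$.
Choose $n$ and $a\in S_n$ with $\|a_\infty-c\|<1$.
Then $\cut{a_\infty}\in I$ and $\|\cut{a_\infty}\|\geq2$.
Let $m\geq n$.
By Proposition \ref{transfer} (i) for $\Psi_{\infty,m}$, we have
$\cut{a_m}\neq0$.
By Step 3 and (\ref{blocks}), $\cut{a_{m+1}}$ is full.
By Proposition \ref{transfer} (ii) for $\Psi_{\infty,m+1}$, every element of
$\Psi_{\infty,m+1}(S_{m+1})$ is within $1/(m+1)$ of $I$.
Letting $m\to\infty$, we get $S_\infty\subset I$, and so $I=\A(L)$.
\eprf

\begin{proposition}\label{groundL}
If $\gamma$ has a ground state, then so does $\lambda$.
\end{proposition}

\bprf
Composing a ground state of $E$ with $\ev_1$, we get a ground state $\psi_1$ of
$D_1$.
Suppose that $\psi_n$ is a ground state of $D_n$, with GNS representation
$\pi$, cyclic vector $\Omega$ and Hamiltonian $H\geq0$.
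In the representation $\pi\otimes\id$ of $D_{n+1}=D_n\otimes\M_{k+N}$, the flow
$\alpha^{(n+1)}$ is implemented by the Hamiltonian
$H\otimes1+(\pi\otimes\id)(l_n\oplus0)$.
This operator is positive since $l_n\geq0$.
It annihilates the cyclic vector $\Omega\otimes v$, where $v$ is the last basis
vector of $\C^{k+N}$.
So this vector defines a ground state $\psi_{n+1}$, and
$\psi_{n+1}\circ\Psi_n=\psi_n$.

The positive contractive functional $\psi=\lim_\omega\psi_m\circ\Theta_m$ on
$L$ is a state, because $\psi\circ\Psi_{\infty,1}=\psi_1$.
For $b\in L$ and $f\in L^1(\R)$, we have
$\|\Theta_m(\lambda_f(b))-\alpha^{(m)}_f(\Theta_m(b))\|\to0$.
By the second description of ground states in section \ref{PRE}, $\psi$ is a
ground state.
\eprf

\section{The limit flow (part 2)}\label{PART2}

We now show that no trace is lost or gained in the limit.
Since $\A(D_n)\otimes\M_N$ is a full corner of $\A(D_{n+1})$, composition with
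$J_n$ is an equivariant isomorphism $T(\A(D_{n+1}))\to T(\A(D_n))$.
For $\sigma\in T(\A(D))$, we denote by $\sigma_n$ the element of $T(\A(D_n))$
with $\sigma_n\circ J_{n,1}=\sigma$, and we set $|\sigma|=\sigma(\cut{w_1})$.
By (\ref{blocks}) and (\ref{small}), we have
\begin{equation}\label{step}
\sigma_n(\cut a)\leq\sigma_{n+1}(\cut{a_{n+1}})
\leq\sigma_n(\cut a)+2^{-n}|\sigma|\qquad(a\in S_n).
\end{equation}

\begin{proposition}\label{traces}
There is an equivariant isomorphism $\Lambda:T(\A(D))\to T(\A(L))$.
\end{proposition}

\bprf
Let $\Lambda\sigma$ be the trace which Lemma \ref{limtrace} associates with
$\Theta$ and $(\sigma_m)_m$.
By (\ref{step}), we have $\Lambda\sigma(\cut{w_\infty})\leq2|\sigma|$.
The non-zero element $\cut{w_\infty}$ is full by Proposition \ref{simple}.
So $\Lambda\sigma$ is densely defined, and equality holds in
Lemma \ref{limtrace}.
For $a\in S_n$, this gives
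$\Lambda\sigma(\cut{a_\infty})=\lim_m\sigma_m(\cut{a_m})$ and
\begin{equation}\label{close}
0\leq\Lambda\sigma(\cut{a_\infty})-\sigma_n(\cut a)\leq2^{1-n}|\sigma|.
\end{equation}
An element of $T(\A(L))$ is determined by its values on $\cut b$ for
$b\in S_\infty$.
Hence $\Lambda$ is linear.
The map $\Theta$ intertwines the flow on $\A(L)$ with the automorphisms of the
ultraproduct given by the flows on the algebras $\A(D_m)$.
Since $\sigma\mapsto\sigma_m$ is equivariant, the equality in
Lemma \ref{limtrace} shows that $\Lambda$ is equivariant.
By (\ref{close}), the function $\sigma\mapsto\Lambda\sigma(\cut b)$ is a
locally uniform limit of continuous functions, and so is continuous, for every
$b\in S_\infty$.

Let $a$ be a term of the dense sequence fixed in $\A_0(D)$.
For large $n$ we have $J_{n,1}(a)\in S_n$, and
$\sigma_n(\cut{J_{n,1}(a)})=\sigma(\cut a)$.
So (\ref{close}) gives
$$\sigma(\cut a)=\lim_n\Lambda\sigma(\cut{\Psi_{\infty,n}(J_{n,1}(a))}).$$
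Thus $\Lambda$ is injective.

Take $\tau\in T(\A(L))$ with $\tau(\cut{w_\infty})\leq1$.
By Proposition \ref{transfer} (iii) for $\Psi_{\infty,m}$, there is
$\sigma^{(m)}\in T(\A(D))$ such that
$$|(\sigma^{(m)})_m(\cut a)-\tau(\cut{a_\infty})|\leq1/m\qquad(a\in S_m).$$
Taking $a=w_m$, we get $|\sigma^{(m)}|\leq(\sigma^{(m)})_m(\cut{w_m})\leq2$.
By (\ref{close}), $\Lambda\sigma^{(m)}(\cut b)$ converges to $\tau(\cut b)$ for
every $b\in S_\infty$.
The sequence $(\sigma^{(m)})_m$ lies in a compact set, and any of its cluster
points $\sigma$ satisfies $\Lambda\sigma=\tau$.
Thus $\Lambda$ is surjective.

For $r>0$, consider the compact sets $\Delta_r=\{\sigma\mid|\sigma|\leq r\}$
and $\Delta'_r=\{\tau\mid\tau(\cut{w_\infty})\leq r\}$, whose interiors exhaust
the two cones.
By (\ref{close}), we have
$\Delta'_r\subset\Lambda(\Delta_r)\subset\Delta'_{2r}$.
The continuous functions $\tau\mapsto\tau(\cut b)$ for $b\in S_\infty$ separate
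points, so they define the topology of $\Delta'_{2r}$.
Therefore $\Lambda$ is continuous on $\Delta_r$, and maps it homeomorphically
onto its image.
It follows that $\Lambda$ is a homeomorphism.
\eprf

We summarize what has been obtained.

\begin{theorem}\label{sum}
Let $\theta$ and $\gamma$ be flows on simple separable nuclear $C^*$-algebras
$B$ and $E$, where $E$ is unital.
Then there is a flow $\lambda$ on a simple separable nuclear $C^*$-algebra $L$
with the following properties.
\benu
\item $T(L)\cong T(B)\oplus T(E)$ equivariantly.
\item If $\gamma$ has a ground state, then so does $\lambda$.
\item If Condition \ref{cond} holds, then $L\rtimes_\lambda\R$ is simple, and
$$T(L\rtimes_\lambda\R)\cong T(B\rtimes_\theta\R)\oplus T(E\rtimes_\gamma\R)$$
equivariantly for the dual flows.
\eenu
\end{theorem}

\bprf
Lemma \ref{TD}, Proposition \ref{simple} and Proposition \ref{traces} give the
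simplicity of $L$ and (i) in the first reading, and (iii) in the second.
Statement (ii) is Proposition \ref{groundL}.
\eprf

\section{Flows with prescribed traces}\label{MAIN}

We apply Theorem \ref{sum} to a pair of flows for which $T(E)$ and
$T(B\rtimes_\theta\R)$ both vanish.
Then one flow supplies the traces of the algebra and the other supplies those
of the crossed product.
We begin with the only restriction that there is.

\begin{lemma}\label{noinv}
If a flow $\xi$ on a $C^*$-algebra $C$ has no invariant traces, then neither
has its dual flow.
\end{lemma}

\bprf
Let $\tau\in T(C\rtimes_\xi\R)$ be non-zero and invariant under $\widehat\xi$.
Its dual weight is a non-zero densely defined trace on the second crossed
product, and is invariant under the second dual flow.
By Takai duality, it gives a non-zero $\xi$-invariant element of $T(C)$.
\eprf

Let $U$ be the tensor product of the CAR algebra and countably many copies of
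an irrational rotation algebra, and let $u_n,v_n$ be the canonical unitary
generators of the $n$-th copy.
The algebra $U$ is unital, simple, separable and nuclear, and has a unique
tracial state.
Let $\nu$ be the flow on $U$ which is trivial on the CAR algebra and satisfies
$\nu_t(u_n)=e^{it}u_n$ and $\nu_t(v_n)=e^{i\sqrt2t}v_n$.
The following lemma is a standard argument for Rokhlin flows
(cf.\ \cite{Ki2}).

\begin{lemma}\label{U}
Let $\xi$ be a flow on a simple separable nuclear $C^*$-algebra $C$.
Then $C'=(C\otimes U)\rtimes_{\xi\otimes\nu}\R$ is simple.
If $\xi$ has no invariant traces, then $T(C')=\{0\}$ and $C'$ is purely
infinite.
\end{lemma}

\bprf
Let $\eta$ be the dual flow on $C'$, and regard $u_n$ as a multiplier of $C'$.
For $f\in L^1(\R,C\otimes U)$, we have
$(u_n^*fu_n)(t)=e^{it}u_n^*f(t)u_n$, and this converges to $\eta_1(f)$ in the
$L^1$-norm.
So $\eta_1$ is a pointwise limit of inner automorphisms.
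The same is true of $\eta_{-1}$ and $\eta_{\pm\sqrt2}$, and hence of every
$\eta_p$.
It follows that every ideal of $C'$ is $\eta$-invariant.
As $C\otimes U$ is simple, so is $C'$.

By lower semicontinuity, every $\tau\in T(C')$ satisfies
$\tau\circ\eta_p\leq\tau$ for all $p$, and so is invariant.
If $\xi$ has no invariant traces, then neither has $\xi\otimes\nu$, and
Lemma \ref{noinv} gives $\tau=0$.
The algebra $C'$ is nuclear and has the CAR algebra as a tensor factor.
A simple exact $\mathcal Z$-stable $C^*$-algebra without non-zero densely
defined traces is purely infinite by \cite[Corollary 5.1]{Ro}.
\eprf

\begin{theorem}\label{main}
Let $A,B\in\cC$, and let $\xi$ and $\theta$ be flows on $A$ and $B$ which have
no invariant traces.
Then there are a flow $\theta'$ on $B$ and an isomorphism
$\chi:B\rtimes_{\theta'}\R\to A$ such that
$$\tau\circ\theta'_t=\tau\circ\theta_t,\qquad
\sigma\circ\chi\circ\widehat{\theta'}_t=\sigma\circ\xi_t\circ\chi$$
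for all $\tau\in T(B)$, $\sigma\in T(A)$ and $t\in\R$.
\end{theorem}

\bprf
By Lemma \ref{U}, the algebra $A'=(A\otimes U)\rtimes_{\xi\otimes\nu}\R$ is
simple and purely infinite.
So some perturbation $\eta$ of the dual flow fixes a non-zero projection
$p\in A'$.
Let $E=pA'p$, and let $\gamma$ be the restriction of $\eta$.
Then $E$ is unital, simple, separable and nuclear, and $T(E)=\{0\}$.
The crossed product $E\rtimes_\gamma\R$ is the corner $p(A'\rtimes_\eta\R)p$,
and $\widehat\gamma$ is the restriction of $\widehat\eta$.
By Takai duality, $A'\rtimes_\eta\R\cong A\otimes U\otimes\K$, and
$\widehat\eta$ becomes a cocycle perturbation of $\xi\otimes\nu\otimes\id$.
Hence $E\rtimes_\gamma\R$ is simple, and there is an isomorphism
$T(E\rtimes_\gamma\R)\cong T(A)$ which carries the action of $\widehat\gamma$
to that of $\xi$.

We apply Theorem \ref{sum} to $(B\otimes U,\theta\otimes\nu)$ and
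$(E,\gamma)$.
Lemma \ref{U} for $C=B$ and for $C=B\otimes E$ shows that Condition \ref{cond}
holds, and that $T((B\otimes U)\rtimes_{\theta\otimes\nu}\R)=\{0\}$.
So we get a flow $(L,\lambda)$ such that $L$ and $L\rtimes_\lambda\R$ are
simple, separable and nuclear, together with equivariant isomorphisms
$$T(L)\cong T(B),\qquad T(L\rtimes_\lambda\R)\cong T(A).$$
Now consider the flow $\lambda\otimes\id$ on $L\otimes\WK$.
Its crossed product is $(L\rtimes_\lambda\R)\otimes\WK$.
Both algebras are in $\cC$, and the trace cones and the actions on them are
unchanged.
By Theorem \ref{classif}, the two isomorphisms of cones are induced by
isomorphisms $L\otimes\WK\cong B$ and
$(L\rtimes_\lambda\R)\otimes\WK\cong A$.
The first transports $\lambda\otimes\id$ to the required flow $\theta'$, and
the second then gives $\chi$.
\eprf

By Lemma \ref{noinv}, the assumption on $\xi$ cannot be dropped.
In the next theorem, nothing is assumed about the given flow.

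\begin{theorem}\label{ground}
For every flow $\theta$ on an algebra $B\in\cC$, there is a flow $\theta'$ on
$B$ which has a ground state and satisfies
$\tau\circ\theta'_t=\tau\circ\theta_t$ for all $\tau\in T(B)$ and $t\in\R$.
The crossed product $B\rtimes_{\theta'}\R$ is not simple.
\end{theorem}

\bprf
Let $\gamma$ be the trivial flow on $E={\mathcal O}_\infty$.
Every state of $E$ is a ground state, and $T(E)=\{0\}$.
Theorem \ref{sum} gives a flow $(L,\lambda)$ with a ground state and an
equivariant isomorphism $T(L)\cong T(B)$.
The tensor product of this ground state with any state of $\WK$ is a ground
state for $\lambda\otimes\id$.
We transport $\lambda\otimes\id$ to $B$ by Theorem \ref{classif}.

The GNS representation of the ground state gives a non-zero representation of
$B\rtimes_{\theta'}\R$.
Its kernel contains the function $t\mapsto f(t)b$ whenever $b\in B$ and
$p\mapsto\int f(t)e^{ipt}dt$ is supported in $(-\infty,0)$.
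So the kernel is a non-trivial ideal.
\eprf

\section{More about trace-scaling flows}

Finally we return to the questions in \cite{Sz}.
Recall from \cite{HSWW} that a flow $\alpha$ on a separable $C^*$-algebra $A$
has {\em finite Rokhlin dimension} if there is $d$ with the following property.
For every $p\in\R$, the central sequence algebra
$(A_\infty\cap A')/{\rm Ann}(A,A_\infty)$ contains normal elements
$x_0,\ldots,x_d$ such that $\sum_ix_i^*x_i=1$ and $\alpha_t(x_i)=e^{ipt}x_i$
for all $t$.
The Rokhlin property is the case $d=0$.
We include a proof of the following consequence of the definition
(cf.\ \cite{HSWW}).

\begin{lemma}\label{rok}
If $\alpha$ has finite Rokhlin dimension, then all ideals and all traces of
$A\rtimes_\alpha\R$ are invariant under the dual flow.
\end{lemma}

\bprf
Fix $p$.
By normality $\sum_ix_ix_i^*=1$, so we can represent $x_i$ by sequences
$(x_{i,n})_n$ in $A$ with $\sum_ix_{i,n}x_{i,n}^*\leq1$.
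For $f\in L^1(\R,A)$, the element $\sum_ix_{i,n}^*fx_{i,n}$ is the function
$t\mapsto\sum_ix_{i,n}^*f(t)\alpha_t(x_{i,n})$, and it converges to
$\widehat\alpha_p(f)$ in the $L^1$-norm.
Hence $\widehat\alpha_p(b)=\lim_n\sum_ix_{i,n}^*bx_{i,n}$ for all
$b\in A\rtimes_\alpha\R$.
So $\widehat\alpha_p$ maps each ideal into itself, and
$\tau\circ\widehat\alpha_p\leq\tau$ for each trace $\tau$.
Since $p$ is arbitrary, the lemma follows.
\eprf

\begin{corollary}\label{never}
For every flow on an algebra $B\in\cC$, there is a flow of infinite Rokhlin
dimension on $B$ with the same action on $T(B)$.
\end{corollary}

\bprf
The crossed product in Theorem \ref{ground} has a non-trivial ideal.
This ideal is not invariant under the dual flow, because $B$ is simple.
\eprf

A flow $\theta$ on $\WK$ is called {\em trace-scaling} if
$\tau\circ\theta_t=e^{-t}\tau$ for $\tau\in T(\WK)$ and $t\in\R$.
Such a flow exists by \cite{KK1}, \cite{KK2} and Theorem \ref{classif}
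(see also \cite{J}).

\begin{theorem}\label{scaling}
Trace-scaling flows on $\WK$ have the following properties.
\benu
\item For every $\beta\in\R\setminus\{0\}$, there is a trace-scaling flow whose
crossed product is isomorphic to $\WK$ and whose dual flow scales the trace by
$e^{-\beta t}$.
These flows have infinite Rokhlin dimension, and flows with different $\beta$
are not cocycle conjugate.
\item Every algebra in $\cC$ is isomorphic to the crossed product by some
trace-scaling flow.
\item There is a trace-scaling flow whose crossed product is not simple.
\eenu
\end{theorem}

\bprf
Fix a trace-scaling flow $\theta$ on $B=\WK$.

(i) We apply Theorem \ref{main} with $A=\WK$ and $\xi_t=\theta_{\beta t}$.
The trace of the crossed product is not invariant under the dual flow, so the
Rokhlin dimension is infinite by Lemma \ref{rok}.
A cocycle conjugacy gives an isomorphism of the crossed products which
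intertwines the dual flows, and so it preserves $\beta$.

(ii) On $A\cong A\otimes\WK$, the flow $\xi=\id\otimes\theta$ scales every
densely defined trace by $e^{-t}$.
So it has no invariant traces, and Theorem \ref{main} applies.

(iii) This is Theorem \ref{ground} for $\theta$.
\eprf

\begin{remark}\rm
In the representation defined by the trace, each flow in Theorem \ref{scaling}
extends to a trace-scaling flow on the injective factor of type II$_\infty$.
All these extensions are cocycle conjugate by \cite{Co} and \cite{H}, so the
differences between the flows cannot be seen in this factor.

The flows of infinite Rokhlin dimension found above are detected by ideals or
traces of their crossed products.
Our arguments do not decide whether a trace-scaling flow on $\WK$ must have the
Rokhlin property when its crossed product is simple and purely infinite.
\end{remark}

\end{document}
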